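\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Counting Tangled Labelings by Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extended promotion, introduced by Defant and Kravitz, turns every labeling of an $n$-element poset into a linear extension within $n-1$ steps. The labelings that need all $n-1$ steps are called \emph{tangled}, and Defant and Kravitz found a formula for their number when the poset is an inflated rooted tree. We give a short, self-contained proof of this formula. The idea is to erase the order relations below a branch point. Doing so never affects which branch holds a given label, and it makes the elements below the branch point interchangeable, so each factor in the formula can be read off by symmetry. The same proof counts the tangled labelings of every series-parallel poset.
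\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}

Throughout, $P$ is a poset with $n$ elements, and $[n]=\{1,\ldots,n\}$. The \emph{labelings} of $P$ are the bijections $P\to[n]$, and the order-preserving ones are its \emph{linear extensions}. These form sets $\Lambda(P)$ and $\mathcal L(P)$, respectively.

Sch\"utzenberger's \emph{promotion} \cite{Schutzenberger} is a much-studied permutation of $\mathcal L(P)$; see \cite{Stanley} for a survey. Defant and Kravitz \cite{DK} extended it to a map $\partial:\Lambda(P)\to\Lambda(P)$ and showed that $n-1$ applications of $\partial$ sort any labeling into a linear extension. They called a labeling \emph{tangled} if fewer applications do not suffice. Their main enumerative result \cite[Theorem~3.5]{DK} counts the tangled labelings of an inflated rooted tree poset. The answer is a sum over the leaves of the tree, and each summand has one factor for each branch point above the leaf.

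Several papers have continued this work. Hodges \cite{Hodges} counted the labelings that need exactly $n-2$ steps for a subclass of the inflated rooted tree posets. Bayer, Chau, Denker, Goff, Kimble, Lee, and Liang \cite{Bayer} bounded the number of tangled labelings with a prescribed position of the label $n-1$ for inflated rooted forest posets and shoelace posets. Barkley, Defant, Hodges, Kravitz, and Lee \cite{Billiards} generalized the sorting theorem to finite Coxeter groups.

In this article, we give a simpler proof of the Defant--Kravitz formula. The original proof follows one label as it slides down the tree. Its central step \cite[Lemma~3.11]{DK} finds the probability that this label enters a given branch by tracing the dynamics backward through a recursively defined sequence of times. That step is then applied under a nested sequence of conditionings. We follow the same label, but we change the poset instead of tracing the dynamics. We show that everything below a branch point may be replaced by an antichain, after which the required count is evident from symmetry. No backward tracing or conditioning remains, and the theory of frozen elements that underlies the original proof is not needed either.

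\subsection{Outline and Summary of Main Results}

Section~\ref{Sec:Basic} defines $\partial$ and proves one lemma about inversions, which yields both the sorting theorem and a test for being tangled. Section~\ref{Sec:Enumeration} proves the formula (Theorem~\ref{thm:main}). The argument needs weaker hypotheses than those in \cite{DK}, so it also covers forests and all series-parallel posets (Corollary~\ref{cor:sums}). Section~\ref{Sec:Open} lists two open problems.

The proof of Theorem~\ref{thm:main} uses no outside results, but it does borrow ideas. Lemma~\ref{lem:inversion} is an iterated form of a lemma of Hodges \cite[Section~2]{Hodges}. Lemma~\ref{lem:test} is a version of a criterion that is implicit in \cite{DK} and explicit in \cite[Section~2.2]{Bayer}. Lemma~\ref{lem:flatten} adapts the proof of \cite[Lemma~3.9]{DK}, where the labels inside an order ideal are allowed to vary. What is new is to let the \emph{order} inside the ideal vary as well, and the resulting symmetry argument in Lemma~\ref{lem:fork}.

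\subsection{Notation and Terminology}

All posets are finite and nonempty, and the words ``above'' and ``below'' refer to strict inequalities. A set $I\subseteq P$ is a \emph{lower order ideal} if it contains everything below each of its elements. A nonempty lower order ideal $I$ is \emph{autonomous} if each element of $P\setminus I$ is above either all of $I$ or none of $I$. An \emph{inversion} of a labeling $L$ is a pair $(x,y)$ with $x<_Py$ and $L(x)>L(y)$, so the linear extensions are the labelings without inversions. We write $R+S$ for the disjoint union of posets $R$ and $S$, and $R\oplus S$ for their ordinal sum, in which all of $S$ is above all of $R$. As in \cite{DK}, we abbreviate $\partial^\gamma(L)$ to $L_\gamma$.

\section{Inversions and Extended Promotion}\label{Sec:Basic}

We first recall the definition of $\partial$ from \cite{DK}. Fix a labeling $L$. The \emph{$L$-successor} of a nonmaximal element $x$ is the element with the least label among all those above $x$. Starting from $v_1=L^{-1}(1)$ and passing to $L$-successors for as long as possible produces the \emph{promotion chain} $v_1<_P\cdots<_Pv_m$, which ends at a maximal element. The labeling $\partial(L)$ is given by
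\begin{equation}\label{eq:def}
\partial(L)(v_i)=L(v_{i+1})-1\ \ (i<m),\qquad
\partial(L)(v_m)=n,\qquad
\partial(L)(x)=L(x)-1\ \text{ otherwise}.
\end{equation}

\begin{lemma}\label{lem:inversion}
If $(x,y)$ is an inversion of $L_\gamma$, then $L(x)=L_\gamma(x)+\gamma$.
\end{lemma}
\begin{proof}
We use induction on $\gamma$, the case $\gamma=0$ being trivial. Let $K=L_{\gamma-1}$. Since $L_\gamma(y)\neq n$, the rule \eqref{eq:def} gives $L_\gamma(y)=K(z)-1$ for some $z\geq_Py$. If $x$ were in the promotion chain of $K$, then its $K$-successor would have label at most $K(z)$, giving the contradiction $L_\gamma(x)\leq L_\gamma(y)$. Hence $K(x)=L_\gamma(x)+1>K(z)$. Thus $(x,z)$ is an inversion of $K$, and by induction $L(x)=K(x)+\gamma-1=L_\gamma(x)+\gamma$.
\end{proof}

The sorting theorem \cite[Proposition~2.7]{DK} follows at once.

\begin{proposition}\label{prop:sort}
We have $\partial^{n-1}(\Lambda(P))=\mathcal L(P)$.
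\end{proposition}
\begin{proof}
An inversion $(x,y)$ of $L_{n-1}$ would give $L(x)\geq 2+(n-1)>n$, so $L_{n-1}\in\mathcal L(P)$. The reverse inclusion, which we will not use, holds because $\partial$ restricts to Sch\"utzenberger's permutation of $\mathcal L(P)$.
\end{proof}

\begin{definition}
Suppose $n\geq2$. A labeling $L$ is \emph{tangled} if $L_{n-2}$ is not a linear extension. The \emph{witness} of any labeling $L$ is the element $w(L)=L_{n-2}^{-1}(1)$.
\end{definition}

\begin{lemma}\label{lem:test}
Let $L$ be a labeling of $P$, where $n\geq 2$.
\begin{enumerate}
\item[(a)] No element other than $L^{-1}(n)$ can be below $w(L)$.
\item[(b)] The labeling $L$ is tangled if and only if $w(L)$ is not minimal.
\item[(c)] If $L^{-1}(n)$ is minimal, then $w(L)\neq L^{-1}(n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $(x,y)$ is an inversion of $L_{n-2}$, then $n\geq L(x)=L_{n-2}(x)+n-2$ by Lemma~\ref{lem:inversion}. This forces $L_{n-2}(x)=2$, so $L(x)=n$ and $y=w(L)$. Conversely, $(x,w(L))$ is an inversion of $L_{n-2}$ for every $x$ below $w(L)$. This proves (a) and (b). A minimal element belongs to a promotion chain only when its label is $1$, so a minimal element $x$ with $L(x)=n$ has $L_{n-2}(x)=2$. This proves (c).
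\end{proof}

\section{Tangled Labelings of Inflated Rooted Trees}\label{Sec:Enumeration}

A \emph{rooted tree poset} is a poset $Q$ whose Hasse diagram is a tree and which has a greatest element, the \emph{root}. Its minimal elements are its \emph{leaves}, and the \emph{children} of a vertex are the elements that it covers. We call $Q$ \emph{reduced} if each vertex that is not a leaf has at least two children.

\begin{definition}
Let $Q$ be a rooted tree poset, and let $\varphi:P\to Q$ be a map such that
\begin{equation}\label{eq:inflation}
x<_Py\iff\varphi(x)<_Q\varphi(y)\qquad\text{whenever }\varphi(x)\neq\varphi(y).
\end{equation}
Following \cite{DK}, we call $P$ an \emph{inflation} of $Q$, or an \emph{inflated rooted tree poset}, if every fiber $\varphi^{-1}(v)$ has a unique minimal element (equivalently, a least element). We call $P$ a \emph{weak inflation} of $Q$ if this holds whenever $v$ is a leaf. In a weak inflation, the other fibers are arbitrary and may be empty.
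\end{definition}

For $u\in Q$, put
\[P_{\leq u}=\{x\in P:\varphi(x)\leq_Qu\}\quad\text{and}\quad P_{<u}=\{x\in P:\varphi(x)<_Qu\}.\]
Both are lower order ideals by \eqref{eq:inflation}. Let $\ell_1,\ldots,\ell_s$ be the leaves of $Q$, and let $\ell_i=u_{i,0},u_{i,1},\ldots,u_{i,\omega(i)}$ be the path from $\ell_i$ up to the root. For $1\leq j\leq\omega(i)$, put
\[b_{i,j}=|P_{\leq u_{i,j-1}}|\quad\text{and}\quad c_{i,j}=|P_{<u_{i,j}}|.\]
For inflations, the following statement is \cite[Theorem~3.5]{DK}.

\begin{theorem}\label{thm:main}
Suppose $n\geq2$ and $P$ is a weak inflation of a reduced rooted tree poset $Q$. Then $P$ has exactly
\[(n-1)!\sum_{i=1}^s\prod_{j=1}^{\omega(i)}\frac{b_{i,j}-1}{c_{i,j}-1}\]
tangled labelings.
\end{theorem}

\begin{remark}\label{rem:reduced}
Nothing is lost by taking $Q$ to be reduced. If a vertex $u$ has a single child, then merging these two vertices and their fibers gives another weak inflation. The merge deletes the factors with $u_{i,j}=u$, which have $b_{i,j}=c_{i,j}$, and it changes no others. Thus the theorem holds for every rooted tree poset $Q$ if $0/0$ is read as $1$.
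\end{remark}

Let $\theta(P)$ denote the sum in Theorem~\ref{thm:main}. It equals $1$ if $n=1$, and otherwise it is the number of tangled labelings divided by $(n-1)!$. In particular, it does not depend on $Q$ or $\varphi$.

\begin{corollary}\label{cor:sums}
If $R$ is a weak inflation and $S$ is any poset, then $R\oplus S$ is a weak inflation and $\theta(R\oplus S)=\theta(R)$. If $S$ is also a weak inflation, then so is $R+S$, and
\[\theta(R+S)=\frac{(|R|-1)\,\theta(R)+(|S|-1)\,\theta(S)}{|R|+|S|-1}.\]
\end{corollary}
\begin{proof}
For $R\oplus S$, add $S$ to the fiber over the root of the tree for $R$. This changes none of the numbers $b_{i,j}$ and $c_{i,j}$. For $R+S$, join the two trees under a new root with an empty fiber. Each product gains one factor, with denominator $|R|+|S|-1$ and numerator $|R|-1$ or $|S|-1$.
\end{proof}

The second rule recovers the enumeration in \cite{DK} for inflated rooted forest posets, which are the disjoint unions of inflated rooted tree posets. (For disjoint unions of arbitrary posets, see \cite[Theorem~3.4]{DK}.) The two rules together handle all \emph{series-parallel} posets, meaning those built from single points using $+$ and $\oplus$.

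Here is the plan for proving Theorem~\ref{thm:main}. By Lemma~\ref{lem:test}, we may put the label $n$ on a minimal element $x$ and ask where the witness lies. If the elements below some branch point form an antichain, then those other than $x$ are the witness equally often, so each branch is represented in proportion to its size, not counting $x$. The next lemma lets us reduce to this situation.

To \emph{flatten} an autonomous lower order ideal $I$ is to erase all strict relations between two elements of $I$ and keep every other relation. The result is a poset on the same set: if $x<y<z$ are relations that were kept, then $y\notin I$, so $z\notin I$ and the relation $x<z$ was kept too. In the new poset, $I$ is still an autonomous lower order ideal.

\begin{lemma}\label{lem:flatten}
Let $I$ be an autonomous lower order ideal of $P$. For every labeling $L$ and every $\gamma\geq0$, flattening $I$ does not change the restriction of $L_\gamma$ to $P\setminus I$.
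\end{lemma}
\begin{proof}
Let $U$ be the set of elements of $P\setminus I$ that are above all of $I$. Flattening changes neither $U$ nor the order on $P\setminus I$. By induction on $\gamma$, it suffices to show that for every labeling $K$, these two pieces of data and $K|_{P\setminus I}$ determine $\partial(K)|_{P\setminus I}$.

The part of the promotion chain of $K$ outside $I$ is a final segment of the chain. If the label $1$ occurs outside $I$, then the segment starts at that label. Otherwise, the chain starts in $I$. If $U$ is empty, it stays there, and the segment is empty. If $U$ is nonempty, then no element of $I$ is maximal, so the chain steps from some $v\in I$ into $U$. All of $U$ is above $v$, so this step lands on the element of $U$ with the least label. The rest of the segment is found by taking successors within $P\setminus I$, and then \eqref{eq:def} gives the new labels on $P\setminus I$.
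\end{proof}

For a minimal element $x$ and a set $Y\subseteq P$, define
\[N_x(Y)=\#\{L\in\Lambda(P):L(x)=n\text{ and }w(L)\in Y\}.\]

\begin{lemma}\label{lem:fork}
Suppose that an autonomous lower order ideal $X$ is the disjoint union of nonempty lower order ideals $A$ and $B$. If $x\in A$ is minimal, then
\[N_x(A)=\frac{|A|-1}{|X|-1}\,N_x(X).\]
\end{lemma}
\begin{proof}
No element of $A$ is comparable to an element of $B$, so $A$ and $B$ are autonomous. Flatten $A$ and then $B$. By Lemma~\ref{lem:flatten}, each of these operations only rearranges the labels of $L_{n-2}$ within the set being flattened, so neither one changes $N_x(A)$ or $N_x(X)$. We may therefore assume that $X$ is an antichain.

Now any transposition $\sigma$ of two elements of $X\setminus\{x\}$ is an automorphism of $P$ that fixes $x$, and so $w(L\circ\sigma)=\sigma(w(L))$. Hence $N_x(\{y\})$ has the same value $\nu$ for all $y\in X\setminus\{x\}$. Since $N_x(\{x\})=0$ by Lemma~\ref{lem:test}(c), we get $N_x(A)=(|A|-1)\nu$ and $N_x(X)=(|X|-1)\nu$.
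\end{proof}

\begin{example}
Let $P=(A+B)\oplus\{r\}$, where $A$ is a chain $x<a<a'$ and $B=\{b\}$. Flattening $A$ leaves a star with four leaves. In the star, each of $a,a',b$ is the witness of $8$ of the $24$ labelings with $L(x)=5$. Thus $N_x(A)=16$ in $P$ as well, and these $16$ labelings are the tangled labelings of $P$. The star itself has no tangled labelings: flattening preserves the branch that contains the witness, but not the property of being tangled.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x_i$ be the least element of $\varphi^{-1}(\ell_i)$; it is minimal in $P$. Because $Q$ is reduced, any element of a fiber over a nonleaf is above at least two of the $x_i$. By Lemma~\ref{lem:test}(a), it follows that
\begin{equation}\label{eq:leaf}
\varphi(w(L))\text{ is a leaf for every labeling }L.
\end{equation}
Suppose $\varphi(w(L))=\ell_i$. By Lemma~\ref{lem:test}(b), the labeling $L$ is tangled if and only if $w(L)\neq x_i$. By parts (a) and (c) of the same lemma, this happens if and only if $L(x_i)=n$. The number of tangled labelings is therefore $\sum_{i=1}^sN_{x_i}(P_{\leq\ell_i})$.

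Fix $i$, and drop it from the notation. For $1\leq j\leq\omega$, the ideal $X=P_{<u_j}$ is autonomous: by \eqref{eq:inflation}, an element $y\notin X$ is above all of $X$ if $\varphi(y)\geq_Qu_j$ and above none of $X$ otherwise. Moreover, $X$ is the disjoint union of the nonempty lower order ideals $P_{\leq v}$, where $v$ ranges over the children of $u_j$. Lemma~\ref{lem:fork} with $A=P_{\leq u_{j-1}}$ and $B=X\setminus A$, followed by \eqref{eq:leaf}, gives
\[N_x(P_{\leq u_{j-1}})=\frac{b_j-1}{c_j-1}\,N_x(P_{<u_j})=\frac{b_j-1}{c_j-1}\,N_x(P_{\leq u_j}).\]
Since $u_0=\ell$ and $N_x(P_{\leq u_\omega})=N_x(P)=(n-1)!$, these identities combine to give
\[N_x(P_{\leq\ell})=(n-1)!\prod_{j=1}^{\omega}\frac{b_j-1}{c_j-1}.\]
Summing over the leaves completes the proof.
\end{proof}

\section{Open Problems}\label{Sec:Open}

Corollary~\ref{cor:sums} and induction show that $\theta(P)\leq1$ for every series-parallel poset $P$. This confirms one more case of the following conjecture, which to our knowledge remains open. Stronger forms appear in \cite{Hodges} and \cite{Bayer}.

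\begin{conjecture}[{Defant--Kravitz \cite[Conjecture~5.1]{DK}}]
No poset with $n$ elements has more than $(n-1)!$ tangled labelings.
\end{conjecture}

Lemma~\ref{lem:fork} holds in every poset, but it gives no information when no autonomous lower order ideal splits into two parts, so the general case seems to need another idea. One can also ask how far the first rule in Corollary~\ref{cor:sums} extends.

\begin{question}
For an arbitrary poset $P$ with $n\geq 2$ elements, let $\theta(P)$ be the number of tangled labelings divided by $(n-1)!$. Is $\theta(R\oplus S)=\theta(R)$ for all posets $R$ and $S$ with $|R|\geq2$?
\end{question}

\begin{thebibliography}{9}

\bibitem{Billiards}
G. Barkley, C. Defant, E. Hodges, N. Kravitz, and M. Lee, Bender--Knuth billiards in Coxeter groups. arXiv:2401.17360.

\bibitem{Bayer}
M. Bayer, H. Chau, M. Denker, O. Goff, J. Kimble, Y.-L. Lee, and J. Liang, Promotion, tangled labelings, and sorting generating functions. arXiv:2411.12034.

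\bibitem{DK}
C. Defant and N. Kravitz, Promotion sorting. \emph{Order}, {\bf 40} (2023). Statement numbers refer to arXiv:2005.07187.

\bibitem{Hodges}
E. Hodges, On promotion and quasi-tangled labelings of posets. arXiv:2208.08665.

\bibitem{Schutzenberger}
M.-P. Sch\"utzenberger, Promotion des morphismes d'ensembles ordonn\'es. \emph{Discrete Math.}, {\bf 2} (1972), 73--94.

\bibitem{Stanley}
R. P. Stanley, Promotion and evacuation. \emph{Electron. J. Combin.}, {\bf 16}(2) (2009), \#R9.

\end{thebibliography}

\end{document}
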